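\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,left=3cm,right=3cm]{geometry}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\DeclareMathOperator{\pic}{Pic}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rk}{rk}
\newcommand{\vac}{|0\rangle}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cZ}{\mathcal{Z}}

\begin{document}

\title{Conformal blocks and Chern classes of non-abelian quantum Hall bundles on Riemann surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Moore and Read associated fractional quantum Hall wavefunctions with chiral conformal field theories. The short-distance behaviour of the electron fields defines a space of ground states on any Riemann surface, and this space is expected to be the space of conformal blocks of the theory. We prove this in every genus, for bosons and fermions, with arbitrary localized quasi-holes and for all large particle numbers. The one hypothesis concerns polynomials on the plane: the electrons cannot reach the filling factor $\nu$ of the theory without forming clusters. We deduce the shift formula, and show that the ground states form a projectively flat bundle over the Jacobian with Hall conductance $\nu$. For rational bosonic theories the degeneracy is given by the Verlinde formula, and the central charge appears in the first Chern class over the moduli space of curves. We verify the hypothesis for $C_2$-cofinite theories obeying a form of the generalized Pauli principle. These include multilayer systems built from Laughlin, Read--Rezayi and $SU(n+1)$ non-abelian spin-singlet states. We also show that every $C_2$-cofinite vertex operator algebra, stacked with a Laughlin state, is realized in this way.
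\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Quantum Hall bundles}

A fractional quantum Hall fluid on a closed surface has several ground states, and their number depends on the genus \cite{WN}. As the Aharonov--Bohm fluxes or the complex structure vary, these states form a vector bundle. Its slope in the flux directions is the Hall conductance. Its slope along the moduli of the surface is predicted to contain the Hall viscosity and a central charge \cite{KW,BR}. Klevtsov and Zvonkine proposed projective flatness of this bundle as a test for a topological state of matter \cite{KZ1}.

For abelian states much of this picture is a theorem. The Chern character over the Jacobian was computed for Laughlin states in \cite{KZ2}, and multilayer states on a torus were treated in \cite{BK}. For multilayer states with coupling matrix $K$ in any genus, Abad Aldonza and Dupont \cite{AD} obtained $\det(K)^g e^{-|K^{-1}|\theta}$, where $|K^{-1}|$ is the sum of the entries of $K^{-1}$. More recently, Dupont and Klevtsov \cite{DK} let the quasi-holes move, and Eum \cite{Eum} matched Laughlin states with abelian conformal blocks and proved asymptotic projective flatness of their $L^2$ metric. These works use the fact that abelian wavefunctions are the sections of a line bundle on a product of symmetric powers of the curve.

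\subsection{From multilayer wavefunctions to conformal blocks}

Non-abelian states, such as those of Moore--Read \cite{MR}, Read--Rezayi \cite{RR} and Ardonne--Schoutens \cite{AS}, are defined by conditions on collisions of three or more particles. The line bundle is then replaced by a sheaf which is not locally free. Following \cite{MR}, the conditions are read off from the electron fields of a chiral algebra $V$.

This attaches two vector spaces to a surface. The first consists of all the wavefunctions satisfying the conditions, that is, the zero modes of the parent Hamiltonian. The second is the space of conformal blocks of $V$. Taking correlators of electrons maps the second space to the first. The predictions of conformal field theory apply to the electron system only if this map is bijective. Neither half of this is formal, because the electrons generate only a commutative subalgebra of $V$.

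In genus zero, Jackson, Read and Simon \cite{JRS} formulated the comparison algebraically and settled it for several models. In higher genus the closest result is due to Stoyanovsky and Feigin \cite{SF}, who described the blocks of affine algebras as differentials with prescribed behaviour along diagonals. For $\mathfrak{sl}_2$ these are bosonic Read--Rezayi wavefunctions; see also \cite{Tha}. Their approach uses the geometry of the moduli of $G$-bundles.

We give an argument for general vertex algebras, in which no such moduli space is needed. It borrows three ideas. The first is the Feigin--Stoyanovsky description of a module as a union of translates of a principal subspace \cite{FS}. The second is to fuse particles into clusters and count zeros, as in \cite{WW}. The third is to restrict Laughlin line bundles to the fibers of the Abel--Jacobi map, as in \cite{KZ2,AD}.

\subsection{Geometric model}

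Throughout, $V$ is a vertex operator superalgebra with weights in $\frac12\ZZ_{\geq0}$, finite-dimensional weight spaces, and $V_0=\CC\vac$. The words symmetric and commuting are meant in the super sense, and Koszul signs are omitted. We write fields as $v(z)=\sum_j v_{[j]}z^j=\sum_n v_{(n)}z^{-n-1}$.

\begin{definition}
A \emph{quantum Hall datum} is a quadruple $(V,J,\Omega,E)$ as follows.
\begin{itemize}
\item $J$ is an even primary vector of weight one, with $[J_m,J_n]=\nu m\delta_{m+n,0}$. The operator $J_0$ is diagonalizable with integer eigenvalues, called \emph{charges}. The \emph{filling factor} is $\nu=k/a$, with $k,a$ positive integers and $a$ even.
\item $V$ contains the lattice algebra $V_\Lambda$ of $\Lambda=\ZZ\gamma$, $\gamma=aJ$, and the difference of their conformal vectors commutes with $V_\Lambda$. The \emph{cluster operator} is $\Omega=e^\gamma$. It has charge $k$, and we put $b=(\gamma,\gamma)=ak$.
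\item $E=\bigoplus_{q>0}E_q\subset V$ is a finite-dimensional space of \emph{electrons}, graded by charge $q$ and by parity. It is stable under $L_n$ for $n\geq0$ and killed by $J_n$ for $n>0$, and its fields commute with each other. The subalgebra $W$ generated by $E$ contains $\Omega$, and $E$ and $V_\Lambda$ together generate $V$.
\end{itemize}
\end{definition}

For the bosonic Moore--Read state, $V=L_2(\mathfrak{sl}_2)$, the electron $e$ is the raising current, and $\Omega$ is the pair $e^2$.

\paragraph{Wavefunctions.} Let $C$ be a compact Riemann surface of genus $g$, with a spin structure if $V$ has half-integer weights. A subspace $F\subset V$ stable under the $L_n$, $n\geq 0$, defines a vector bundle $\mathcal F$ on $C$ \cite[Ch.~6]{FBZ}. For a line bundle $L$ of degree $d$, one particle is a section of
$$\mathcal H_L=\bigoplus_q\mathcal E_q^*\otimes L^{q}.$$
A primary electron of charge one and weight $h$ is thus a section of $\omega_C^h\otimes L$. It sees the magnetic flux $d+2h(g-1)$.

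A \emph{localized quasi-hole} at $x\in C$ is an ordinary $V$-module $M_x$ generated by a homogeneous vector $m_x$ of charge $\chi_x$, killed by $L_n$ and $J_n$ for $n>0$. We fix finitely many of them, and put $(M_x,m_x)=(V,\vac)$ at all other points.

\begin{definition}
A \emph{state of charge $N$} is a family $\Psi$ of symmetric meromorphic sections of the bundles $\mathcal H_L^{\boxtimes n}$ on $C^n$, of total charge $N$. It may have poles only where a particle meets a quasi-hole, and it satisfies the following \emph{clustering conditions} at every $x\in C$. Whenever a polynomial $\sum c\,e^1_{[j_1]}\cdots e^r_{[j_r]}$ in the electron modes annihilates $m_x$, the Laurent coefficients of $\Psi$ at $x$ satisfy
$$\sum c\,[z_1^{j_1}\cdots z_r^{j_r}]\,\Psi(e^1,z_1;\dots;e^r,z_r;\text{other particles})=0 .$$
We denote the space of these states by $Z_N(C,L)$, and we put
$$p=a\Big(\nu d-N-\sum_x\chi_x\Big).$$
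\end{definition}

The annihilator of $m_x$ is stable under $L_n$ and $J_n$ for $n\geq0$. The conditions are therefore independent of the local coordinate and of the trivialization of $L$. For Laughlin states, $p$ is the number of non-localized quasi-holes of \cite{AD}, and $p=0$ is the shift formula.

\paragraph{Conformal blocks.} Choose a non-empty finite set of marked points $x_i$, with local coordinates, which contains the quasi-holes and is such that $L\simeq O(\sum d_ix_i)$. Write $M_i,m_i,\chi_i$ for the data at $x_i$. Let $M^{[d]}$ be the spectral flow of a module $M$ \cite{Li1}, in which $e(z)$, $J_0$ and $L_0$ are replaced by
$$z^{-qd}e(z)\quad(e\in E_q),\qquad J_0-\nu d,\qquad L_0-dJ_0+\tfrac12\nu d^2 .$$
A linear form $\varphi$ on $\bigotimes_iM_i^{[d_i]}$ is \emph{$F$-invariant} if it is killed by $H^0(C\setminus\{x_i\},\mathcal F\otimes\omega_C)$, acting by the sum of residues. The space $B(C,L)$ of \emph{conformal blocks} consists of the $V$-invariant forms. Invariance under $J$ forces a block to be supported in total charge zero. When $p=0$ we obtain the correlator map
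\begin{equation}\label{eq:corr}
B(C,L)\to Z_N(C,L),\qquad \varphi\mapsto\varphi\big(e^1(z_1)\cdots e^n(z_n)\,\otimes_i m_i\big).
\end{equation}

\paragraph{The cluster condition.} Let $H_d$ be the span of the modes $e_{[j]}$ with $e\in E_q$ and $j>qd$. Let $Q(N,d)$ be the charge $N$ part of $W/H_dW$. Linear forms on $Q(N,d)$ are the polynomial wavefunctions on the plane which satisfy the clustering conditions and have degree at most $qd$ in each particle of charge $q$. We call them \emph{planar states of flux $d$}. A state is \emph{$\Omega$-free} if it vanishes on the ideal $(\Omega)\subset W$ generated by the modes of $\Omega$.

\begin{definition}
The datum satisfies the \emph{cluster condition} if, for every $\delta$ and all $N$ large enough, there is no non-zero $\Omega$-free planar state of charge $N$ and flux $d\leq N/\nu+\delta$.
\end{definition}

For example, an $\Omega$-free Moore--Read wavefunction vanishes when two particles meet. Its filling is then at most $\frac12$, whereas $\nu=1$.

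\subsection{Main results}

\begin{theorem}\label{thm:main}
Suppose that $(V,J,\Omega,E)$ satisfies the cluster condition. Fix $g$ and the types of the localized quasi-holes. There is an $N_0$ such that the following holds for every curve $C$ of genus $g$, all positions of the quasi-holes, every $L$ and every $N\geq N_0$.
\begin{enumerate}
\item If $p<0$, then $Z_N(C,L)=0$.
\item If $p=0$, then the correlator map \eqref{eq:corr} is an isomorphism.
\end{enumerate}
\end{theorem}

No rationality or unitarity is assumed. In the next statement, strongly rational means purely even, integer graded, simple, self-dual, rational and $C_2$-cofinite.

\begin{theorem}\label{thm:chern}
In the situation of theorem \ref{thm:main}, let $p=0$ and $N\geq N_0$.
\begin{enumerate}
\item The spaces $Z_N(C,L)$ form a projectively flat vector bundle $\cZ$ over $\pic^d(C)$, and
$$\ch(\cZ)=\rk(\cZ)\,e^{-\nu\theta}.$$
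\item Suppose that $V$ is strongly rational of central charge $c$, with modular matrix $\mathsf S$, and that the $M_i$ are simple. Let $\mu_i$ be the class of $M_i^{[d_i]}$ and let $\Delta_i$ be the weight of $m_i$ in this module. Then
$$\dim Z_N(C,L)=\sum_\mu \mathsf S_{0\mu}^{\,2-2g}\prod_i\frac{\mathsf S_{\mu_i\mu}}{\mathsf S_{0\mu}}.$$
Over the moduli space of smooth pointed curves, the spaces $Z_N(C,O(\sum d_ix_i))$ form a projectively flat bundle $\cZ$ with
$$\ch(\cZ)=\rk(\cZ)\exp\Big(-\frac c2\lambda-\sum_i\Delta_i\psi_i\Big),$$
where $\lambda$ is the Hodge class and the $\psi_i$ are the cotangent classes.
\end{enumerate}
\end{theorem}

Without quasi-holes $\Delta_i=\nu d_i^2/2$. If $\pi$ is the universal curve, the last exponent is then
$$\pi_\star\Big(\frac\nu2\,c_1(L)^2-\frac c{24}\,c_1(\omega_\pi)^2\Big).$$
Expressing $L$ through the magnetic bundle $\omega_C^h\otimes L$ gives the conductance, viscosity and gravitational anomaly terms predicted in \cite{KW,BR}. Here the formula holds exactly, at finite $N$.

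Our main examples are non-abelian versions of the multilayer states. Group the layers into blocks, where block $r$ has $n_r$ layers and a level $\ell_r\geq1$. Let $A$ be a symmetric matrix of non-negative integers indexed by the blocks; we also allow $A_{rr}=-1$ when $n_r=\ell_r=1$. The wavefunctions are locally of the form
\begin{equation}\label{eq:multi}
\Psi=\Psi^0\prod_{\alpha<\beta}(z_\alpha-z_\beta)^{A_{r(\alpha)r(\beta)}},
\end{equation}
where $r(\alpha)$ is the block of particle $\alpha$. The function $\Psi^0$ is symmetric in each layer and vanishes whenever $\ell_r+1$ particles of block $r$ meet. Put
$$K=A+\operatorname{diag}\Big(\frac{n_r+1}{n_r\ell_r}\Big),\qquad C_r=\sum_sK^{-1}_{rs}.$$
For $n_r=\ell_r=1$ these are Halperin's states with matrix $K$. A single block gives the Read--Rezayi states if $n=1$, and the spin-singlet states of \cite{AS} if $n=2$.

Adding a cluster at the origin and pushing the other particles outwards defines a map $S:Q(N,d)\to Q(N+k,d+a)$; see section \ref{sec:cluster}. We say that the datum has the \emph{extension property} if, for every $\delta$, this map is injective when $d\leq N/\nu+\delta$ and $N$ is large. This is what a generalized Pauli principle \cite{BH} provides: an allowed occupation pattern stays allowed when a cluster is put in front of it.

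\begin{theorem}\label{thm:examples}
\leavevmode
\begin{enumerate}
\item If $V$ is $C_2$-cofinite and the extension property holds, then the cluster condition holds.
\item Suppose that $K$ is positive definite and that all $C_r>0$. Then the states \eqref{eq:multi} come from a datum satisfying the cluster condition, with
$$\nu=|K^{-1}|,\qquad c=\sum_r\frac{\ell_rn_r(n_r+2)}{\ell_r+n_r+1}.$$
The algebra $V$ is strongly rational when all $A_{rr}$ are even.
\item Let $U$ be any $C_2$-cofinite vertex operator algebra with weights in $\ZZ_{\geq 0}$ and $U_0=\CC\vac$. There is a datum with $V=U\otimes V_{\sqrt2\ZZ}$ which satisfies the cluster condition.
\end{enumerate}
\end{theorem}

The systems in the third statement contain particles of several charges, whose fields need not be primary. With theorem \ref{thm:main}, it says that the conformal blocks of every rational chiral theory, stacked with the $\nu=\frac12$ Laughlin theory, are the ground states of a set of clustering conditions.

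\begin{corollary}
Take a single block with $A=0$, and let $d$ be a large multiple of $n+1$. The largest possible particle number is $N=n\ell d/(n+1)$. At this value the degeneracy is the level $\ell$ Verlinde number of $SU(n+1)$. For the bilayer spin-singlet state at $\nu=\frac43$, where $n=\ell=2$, it equals
$$3^g\Big[\Big(\tfrac{5+\sqrt5}2\Big)^{g-1}+\Big(\tfrac{5-\sqrt5}2\Big)^{g-1}\Big].$$
\end{corollary}

\begin{remark}
Theorem \ref{thm:main} needs some hypothesis. The Haffnian has the electron $\partial\phi\otimes e^\alpha$, where $\phi$ is a free boson and $(\alpha,\alpha)=2$. Taking an $N$-boson state at infinity shows that all $\nu=\frac12$ Laughlin states satisfy its clustering conditions. They are $\Omega$-free, and they exist up to $N=d/2+g-1$. So the first assertion fails for $g\geq2$.

The Haffnian algebra is not $C_2$-cofinite. We do not know whether $C_2$-cofiniteness alone implies the cluster condition. Our $N_0$ is not effective. Projective flatness refers to the holomorphic bundles, and we make no claim about the $L^2$ metric.
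\end{remark}

\subsection{Outline of the paper}

Section \ref{sec:cluster} collects the properties of the cluster operator and of Laughlin line bundles. Fusing particles into a cluster relates systems of different sizes, and section \ref{sec:limit} identifies the limit of infinite size with the conformal blocks. In section \ref{sec:fusing} we show that this limit is reached at finite size, which proves theorem \ref{thm:main}. The Chern characters are computed in section \ref{sec:chern}, and theorem \ref{thm:examples} is proved in section \ref{sec:verify}.

\section{The cluster operator}\label{sec:cluster}

\subsection{Translates of the principal subspace}

On any $V$-module the lattice vertex operator has the form
$$\Omega(u)=S\,\Gamma_-(u)\Gamma_+(u)\,u^{aJ_0},\qquad \Gamma_\pm(u)=\exp\Big(\mp a\sum_{m>0}\frac{J_{\pm m}}m u^{\mp m}\Big).$$
The operator $S$ is invertible, raises the charge by $k$, and commutes with $J_m$ for $m\neq0$. Put $S(u)=S\Gamma_-(u)=\sum_{j\geq0}S_ju^j$. The $S_j$ commute with each other, and $S_0=S$.

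For $e\in E_q$ we have $[J_m,e(z)]=qz^me(z)$. Moving $\Gamma_+(u)u^{aJ_0}$ to the right of $e(z)$ therefore produces the factor $(u-z)^{aq}$. Since $\Omega\in W$ commutes with $e$, and $a$ is even,
\begin{equation}\label{eq:exchange}
e(z)S(u)=(z-u)^{aq}S(u)e(z).
\end{equation}
Expanding $(z-u)^{-aq}$ in powers of $u$ shows that $S_jH_d\subset\sum_{i\leq j}H_{d+a}S_i$.

\begin{lemma}\label{lem:union}
Let $(M,m)$ be a localized quasi-hole of charge $\chi$, and let $P\subset M$ be generated from $m$ by the electron modes.
\begin{enumerate}
\item $S_jP\subset P$ for all $j$. For $P=W$ we have $\sum_jS_jW=(\Omega)$.
\item The subspaces $S^{-n}P$ increase with $n$, and their union is $M$.
\item As a module over the electron modes, graded by charge, $S^{-n}P\subset M^{[d]}$ is isomorphic to $P\subset M^{[d+na]}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $S(u)m=u^{-a\chi}\Omega(u)m\in P[[u]]$, and \eqref{eq:exchange} moves $S(u)$ through the electron modes. This gives $S_jP\subset P$ and $S_jW\subset(\Omega)$. Conversely, $W$ is stable under $J_m$ for $m\geq0$, so $\Omega(u)W\subset\sum_jS_jW((u))$.

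The union of the $S^{-n}P$ is stable under the electron modes, under $S^{\pm1}$ and under $J_m$ for $m\geq0$. It is also stable under the $S^{-1}S_j$, which generate the same algebra as the $J_m$ with $m<0$. Hence it is stable under $E$ and $V_\Lambda$, and so it equals $M$. The last assertion is \eqref{eq:exchange} at $u=0$.
\end{proof}

In particular, each $S_j$ induces a map $Q(N,d)\to Q(N+k,d+a)$.

\subsection{Laughlin line bundles}

Let $\mathcal M$ be a line bundle on $C$ and let $n\geq2g+1$. The symmetric sections of $\mathcal M^{\boxtimes n}$ vanishing to order $b$ on the diagonals are the sections of a line bundle on $S^nC$. By \cite{KZ2,AD}, its first Chern class is
$$b\theta+p'\xi,\qquad p'=\deg\mathcal M-b(n+g-1),$$
where $\xi$ is the class of the divisor $x+S^{n-1}C$.

\begin{lemma}\label{lem:laughlin}
If $p'<0$, this line bundle has no non-zero section. If $p'=0$, its sections form a space of dimension $b^g$, and no non-zero section vanishes on a divisor $x+S^{n-1}C$.
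\end{lemma}

\begin{proof}
The map $S^nC\to\pic^n(C)$ is a $\mathbb P^{n-g}$-bundle, and the line bundle restricts to $O(p')$ on the fibers. This settles the case $p'<0$. If $p'=0$, the line bundle is pulled back from a line bundle of class $b\theta$ on $\pic^n(C)$, which has $b^g$ independent sections. The divisor $x+S^{n-1}C$ meets every fiber.
\end{proof}

\section{The limit of infinitely many particles}\label{sec:limit}

We use the strong residue theorem in the following form \cite[Ch.~9--10]{FBZ}. Put $X=C\setminus\{x_i\}$. A form $\varphi$ is $F$-invariant if and only if, for each vector $m$, the series obtained by inserting the fields of $F$ at the various $x_i$ in $\varphi(m)$ are the expansions of one section of $\mathcal F^*$ over $X$.

\subsection{Wavefunctions as linear forms}

Let $P_i\subset M_i^{[d_i]}$ be generated from $m_i$ by the electron modes.

\begin{lemma}\label{lem:dictionary}
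Taking correlators identifies $Z_N(C,L)$ with the space of $E$-invariant forms on $\bigotimes_iP_i$ supported in total charge $-p/a$.
\end{lemma}

\begin{proof}
Let $\varphi$ be such a form. The series $\varphi(e^1(z_1)\cdots e^n(z_n)\otimes_im_i)$ is symmetric and has poles of bounded order. In each variable it is the expansion of a section over $X$. Sections with bounded poles form a finite-dimensional space, so the series is the expansion of a section $\Psi$ over $X^n$.

The clustering conditions at the marked points hold by construction. At any other point they are the polynomial relations in $W$ between the electrons and their derivatives. These relations are stable under changes of coordinate and of trivialization, so they form a subbundle of the bundle of differential operators. They hold on each $P_i$. Thus $\Psi$ satisfies them near a marked point, and hence everywhere.

Conversely, the Laurent coefficients of a state at the marked points define a form on $\bigotimes_iP_i$. It is well defined by the clustering conditions, and it is $E$-invariant by the residue theorem. The two constructions are inverse to each other.
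\end{proof}

Any point $x$ can be taken as a marked point. Restricting forms from $P_x$ to $SP_x$ and using lemma \ref{lem:union}, we obtain the \emph{fusion map}
\begin{equation}\label{eq:fusion}
Z_{N+k}(C,L(ax))\to Z_N(C,L).
\end{equation}
It takes the leading coefficient when a cluster is formed at $x$. It preserves $p$.

\subsection{From the electrons to the whole algebra}

The next lemma is standard, and we recall its proof.

\begin{lemma}\label{lem:generators}
Let $F\subset V$ be stable under $L_n$ for $n\geq0$, and let $V'$ be the subalgebra it generates. An $F$-invariant form on a tensor product of $V'$-modules is $V'$-invariant.
\end{lemma}

\begin{proof}
Let $\varphi$ be invariant under two finite-dimensional stable subspaces $F$ and $F'$. It suffices to prove invariance under the span $F''$ of the products $v_{(n)}v'$, with $v\in F$ and $v'\in F'$.

Let $\rho$ be an order of locality for these fields, and let $f$ be a regular function on $X\times X$ vanishing to order $\rho$ on the diagonal. Consider the series $f(z,w)\varphi(v(z)v'(w)m)$, with $z$ and $w$ near marked points. They do not depend on the order of the two fields. So they have poles of bounded order, and in each variable their coefficients extend over $X$. As in lemma \ref{lem:dictionary}, they come from one section of $\mathcal F^*\boxtimes\mathcal F'^*$ over $X\times X$.

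Letting $f$ vary, we obtain a two-point function on $X\times X$ with poles only on the diagonal. By associativity, its Laurent coefficients along the diagonal are $\varphi((v_{(n)}v')(w)m)$ near the marked points. The operator product expansion is independent of the coordinate \cite[Ch.~6]{FBZ}, so these coefficients define a section of $\mathcal F''^*$ over $X$.
\end{proof}

\begin{lemma}\label{lem:lattice}
Let $\varphi$ be a $\CC\Omega$-invariant form on a tensor product of $V_\Lambda$-modules, supported in total charge zero. Then $\varphi$ is $V_\Lambda$-invariant.
\end{lemma}

\begin{proof}
All $V_\Lambda$-modules are completely reducible \cite{DLM}, so we may assume that the modules are irreducible, say $V_{\lambda_i+\Lambda}$. If $\sum\lambda_i\notin\Lambda$, the total charge is never zero and $\varphi=0$. Otherwise the $V_\Lambda$-blocks form a space of dimension $b^g$, by the Verlinde formula for $V_\Lambda$ \cite{DGT2,Hua}. They satisfy the hypotheses of the lemma. It therefore suffices to bound by $b^g$ the dimension of the space of all forms satisfying these hypotheses.

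Apply lemmas \ref{lem:union} and \ref{lem:dictionary} to the datum $(V_\Lambda,J,\Omega,\CC\Omega)$. The tensor product is the increasing union of the spaces $\bigotimes_iS^{-n}P_i$. The restriction of $\varphi$ to one of them is a Laughlin state with $p'=0$. By lemma \ref{lem:laughlin}, for all large $n$ it lies in a space of dimension $b^g$. This gives the bound.
\end{proof}

\begin{proposition}\label{prop:limit}
Let $p=0$. The space $B(C,L)$ is the inverse limit of the spaces
$$Z_{N+k\sum n_i}\Big(C,L\big(a\textstyle\sum n_ix_i\big)\Big)$$
under the fusion maps at the marked points. Its projection to $Z_N(C,L)$ is \eqref{eq:corr}.
\end{proposition}

\begin{proof}
By lemmas \ref{lem:union} and \ref{lem:dictionary}, the inverse limit is the space of $E$-invariant forms on $\bigotimes_iM_i^{[d_i]}$ supported in total charge zero. Every block is such a form. Conversely, such a form is $W$-invariant by lemma \ref{lem:generators}, and in particular $\CC\Omega$-invariant. It is then $V_\Lambda$-invariant by lemma \ref{lem:lattice}. Since $E$ and $V_\Lambda$ generate $V$, it is a block by lemma \ref{lem:generators} again.
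\end{proof}

\section{Fusing clusters}\label{sec:fusing}

In this section the cluster condition is assumed. All constants depend only on the datum, the genus and the types of the quasi-holes.

\subsection{Almost all particles can be clustered}

Let $\Psi\in Z_N(C,L)$ correspond to the form $\varphi$. By lemma \ref{lem:generators}, the \emph{$n$-fold fusion}
$$\Psi^{(n)}(u;z)=\varphi\big(\Omega(u_1)\cdots\Omega(u_n)\,e^1(z_1)e^2(z_2)\cdots\otimes_im_i\big)$$
is a global section in all its variables. The remaining particles $z_j$, of charges $q_j$, have total charge $N-nk$. We read this section in two ways.

For generic fixed $u$, it is the image of $\Psi$ under the fusion maps at $u_1,\dots,u_n$. It is thus a state in $Z_{N-nk}(C,L(-a\sum u_j))$.

For generic fixed $z$, it is symmetric in $u$ and vanishes to order $b$ on the diagonals. By \eqref{eq:exchange} it vanishes to order $aq_j$ at $z_j$, and it has order at least $a\chi_i$ at $x_i$. So it is a Laughlin section for
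$$\mathcal M=\omega_C^{b/2}\otimes L^k\Big(-a\sum q_jz_j-a\sum\chi_ix_i\Big).$$
Since $b=ak$, we find
\begin{equation}\label{eq:degree}
\deg\mathcal M=b(g-1)+kd-a(N-nk)-a\sum\chi_i=b(n+g-1)+p .
\end{equation}
The integer $p'$ of lemma \ref{lem:laughlin} is therefore $p$.

\begin{lemma}\label{lem:many}
There is a constant $N_1$ such that every non-zero $\Psi\in Z_N(C,L)$ with $p\leq0$ has $\Psi^{(n)}\neq0$ for some $n$ with $N-nk\leq N_1$.
\end{lemma}

\begin{proof}
Take $n$ maximal with $\Psi^{(n)}\neq0$, and fix a generic $u$. We obtain a non-zero state $\Psi'$ of charge $N'=N-nk$, for a line bundle $L'$ of degree $d'=d-na$. By maximality no further cluster can be formed in it. As $p\leq0$, we have $d'\leq N'/\nu+\text{const}$.

Expand $\Psi'$ at a point $y$ which carries no quasi-hole. This gives a non-zero form on $W$ which kills $(\Omega)$. Its non-zero component $\Psi'_0$ of lowest conformal weight also kills $(\Omega)$, since this ideal is graded. We bound the flux of $\Psi'_0$.

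The state $\Psi'$ lies in the tensor algebra of the spaces $H^0(C,\mathcal E_q^*\otimes L'^q(D))$, where $D$ is a divisor of bounded degree supported at the quasi-holes. Give the Taylor coefficient dual to $e_{[j]}$ the weight $\operatorname{wt}(e)+j$. The bundle $\mathcal E_q^*$ is filtered by weight, and its graded pieces are sums of powers of $\omega_C$. The first non-zero graded component of a section is thus made of sections of a line bundle of degree $qd'+O(1)$. It vanishes at $y$ to order at most $qd'+O(1)$. Hence the lowest weight part of every non-zero section is a polynomial of degree at most $qd'+O(1)$.

Choose bases of the spaces of sections whose lowest weight parts are linearly independent. Then $\Psi'_0$ is a combination of products of these parts. It is therefore an $\Omega$-free planar state of charge $N'$ and of flux at most $N'/\nu+\text{const}$. The cluster condition bounds $N'$.
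\end{proof}

\begin{proposition}\label{prop:injective}
Let $N\geq N_1+k(2g+1)$. If $p<0$, then $Z_N(C,L)=0$. If $p=0$, the fusion map $Z_N(C,L)\to Z_{N-k}(C,L(-ax))$ is injective for every $x\in C$.
\end{proposition}

\begin{proof}
Let $\Psi\neq0$. By lemma \ref{lem:many}, $\Psi^{(n)}\neq0$ for some $n\geq2g+1$. For generic $z$ this is a non-zero Laughlin section with $p'=p$, by \eqref{eq:degree}. Lemma \ref{lem:laughlin} excludes $p<0$.

If $p=0$, the same lemma shows that its restriction to $x+S^{n-1}C$ is non-zero. This restriction is the $(n-1)$-fold fusion of the image of $\Psi$ under fusion at $x$. So that image is non-zero.
\end{proof}

\subsection{Stabilization}

\begin{proposition}\label{prop:bijective}
There is a constant $N_0$ such that the fusion map \eqref{eq:fusion} is bijective whenever $p=0$ and $N\geq N_0$.
\end{proposition}

\begin{proof}
The degrees $d$ which occur with $p=0$ lie in finitely many classes modulo $a$. Fix a large $d$ in one of them, and the corresponding $N$. We treat separately the finitely many cases where $x$ is one of the quasi-holes or none of them.

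Choose a variety $T$, possibly reducible, carrying a family which contains every tuple formed by a curve, a spin structure if needed, positions of the quasi-holes, a point $x$ and a line bundle $L$ of degree $d$. After replacing $T$ by the disjoint union of a finite open cover, we have algebraic local coordinates and trivializations at the marked points. For $t\in T$ put
$$f_n(t)=\dim Z_{N+nk}\big(C_t,L_t(nax_t)\big).$$

Since $d$ is large, the one-particle sections with bounded poles form a vector bundle over $T$. Inside its tensor powers, the states are cut out by linear conditions on Laurent coefficients at the marked points; the other conditions follow as in lemma \ref{lem:dictionary}. These conditions vary algebraically, so $f_n$ is upper semicontinuous. By proposition \ref{prop:injective}, $f_{n+1}\leq f_n$.

For each $j$ the closed sets $\{f_n\geq j\}$ thus decrease with $n$, and they stabilize because $T$ is noetherian. Only the finitely many $j\leq\max f_0$ matter. Hence $f_{n+1}=f_n$ on all of $T$ for large $n$, and the injective fusion maps are bijective. Every line bundle of large degree in the given class has the form $L_t(nax_t)$.
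\end{proof}

\begin{proof}[Proof of theorem \ref{thm:main}]
The first assertion is in proposition \ref{prop:injective}. For the second, proposition \ref{prop:bijective} shows that all the maps in the inverse system of proposition \ref{prop:limit} are bijective. The projection from its limit $B(C,L)$ to $Z_N(C,L)$ is therefore an isomorphism.
\end{proof}

\section{Computing the Chern characters}\label{sec:chern}

\begin{proof}[Proof of theorem \ref{thm:chern}]
(1) Let $x,y$ be points without quasi-holes. Proposition \ref{prop:bijective} gives
$$\dim Z_N(C,L)=\dim Z_{N+k}(C,L(ax))=\dim Z_N(C,L(ax-ay)).$$
The classes $a(x-y)$ generate $\pic^0(C)$, so the dimension is constant on $\pic^d(C)$. Replace $L$ by the Poincar\'e bundle $\mathcal P$, normalized at a point of $C$. The spaces of states are kernels of constant dimension of a map of vector bundles. They thus form a vector bundle $\cZ$ over $\pic^d(C)$, and likewise a bundle $\cZ'$ over $\pic^{d+a}(C)$ for the charge $N+k$.

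Let $\tau_D$ be translation by a divisor $D$, and let $\mathcal P_x$ be the restriction of $\mathcal P$ to $\{x\}\times\pic^d(C)$. A cluster at $x$ takes values in the fiber of $L^k$. Fusion at $x$ is therefore an isomorphism $\tau_{ax}^*\cZ'\simeq\cZ\otimes\mathcal P_x^k$. The bundles $\mathcal P_x$ are algebraically trivial, hence translation invariant. Comparing $x$ with $y$ gives
\begin{equation}\label{eq:semihom}
\tau_{a(x-y)}^*\cZ\simeq\cZ\otimes(\mathcal P_x\otimes\mathcal P_y^{-1})^k .
\end{equation}
So every translate of $\cZ$ is a twist of $\cZ$ by a line bundle; that is, $\cZ$ is semi-homogeneous. Such a bundle is projectively flat, and its Chern character is $\rk\cdot\exp(c_1/\rk)$ \cite{Muk,Yan}.

The determinant of cohomology $\mathcal D$ of $\mathcal P$ has $c_1(\mathcal D)=-\theta$ and satisfies $\tau_{x-y}^*\mathcal D\simeq\mathcal D\otimes\mathcal P_x\otimes\mathcal P_y^{-1}$. The first Chern class of a line bundle $\mathcal N$ is determined by the homomorphism $D\mapsto\tau_D^*\mathcal N\otimes\mathcal N^{-1}$. Taking determinants in \eqref{eq:semihom}, we get $a\,c_1(\cZ)=-k\rk(\cZ)\theta$.

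(2) We use the following results of Damiolini, Gibney and Tarasca. For simple modules of a strongly rational $V$, the coinvariants form a vector bundle $\mathbb V$ over the moduli space of pointed curves, and they satisfy factorization \cite{DGT2}. With Huang's theorem \cite{Hua}, the rank of $\mathbb V$ is given by the Verlinde formula. Over smooth curves, $\mathbb V$ has a projectively flat connection and
$$\ch(\mathbb V)=\rk(\mathbb V)\exp\Big(\frac c2\lambda+\sum a_i\psi_i\Big),$$
where the $a_i$ are the lowest weights of the modules \cite{DGT1}.

The modules $M_i^{[d_i]}$ are simple, and the fibers of $\mathbb V^*$ are the spaces $B(C,L)$. This gives the dimension. The vector $m_i$ is primary and has degree $\Delta_i-a_i$ above the lowest weight. If $\mathbb L_i$ is the cotangent line at $x_i$, it defines a map from $\mathbb L_i^{a_i-\Delta_i}$ to the $i$-th bundle of modules. In families, \eqref{eq:corr} is thus a map
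$$\mathbb V^*\to\cZ\otimes\bigotimes_i\mathbb L_i^{\Delta_i-a_i}.$$
It is an isomorphism on each fiber by theorem \ref{thm:main}. The remaining assertions follow.
\end{proof}

\section{Verifying the cluster condition}\label{sec:verify}

\subsection{Theories with the extension property}

We first prove the finiteness statement which uses $C_2$-cofiniteness.

\begin{lemma}\label{lem:finite}
Let $V$ be $C_2$-cofinite, and put $D=H_dV+\sum_{m>0}J_{-m}V$. For each $N$, the charge $N$ part of $V/D$ is finite-dimensional.
\end{lemma}

\begin{proof}
Call $v\in V$ \emph{bounded} if the charge $N$ part of $v_{[i]}V$ lies in $D$ for all large $i$. The electrons and $J$ are bounded. Modulo $\sum_{m>0}J_{-m}V$, the fields of $e^{\pm\gamma}$ reduce to $S^{\pm1}\Gamma_+(z)^{\pm1}z^{\pm aJ_0}$. Their degree in $z$ is bounded above in a fixed charge, so $e^{\pm\gamma}$ are bounded too.

Let $v,v'$ be bounded, with order of locality $\rho$. Let $\varphi$ be a form supported in charge $N$ which kills $D$. The series $(z-w)^\rho\varphi(v(z)v'(w)m)$ does not depend on the order of the two fields. Its degrees in $z$ and in $w$ are therefore bounded above, uniformly in $\varphi$ and $m$. The series $\varphi((v_{(n)}v')(w)m)$ is a multiple of one of its $z$-derivatives at $z=w$. So $v_{(n)}v'$ is bounded. Since $E$ and $V_\Lambda$ generate $V$, every vector is bounded.

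Choose finitely many homogeneous $v^\alpha$ of positive weight which, with $\vac$, span $V/C_2(V)$. It remains to see that $\sum_{\alpha,\,i>i_0}v^\alpha_{[i]}V$ has finite codimension for each $i_0$. For Li's filtration, $\operatorname{gr}V$ is a commutative differential algebra generated by $V/C_2(V)$ \cite{Li2}. The graded space of our subspace contains the ideal generated by the $\partial^iv^\alpha$ with $i>i_0$. Each $v^\alpha$ is nilpotent in $V/C_2(V)$. Modulo that ideal, the polynomial $\sum_{i\leq i_0}\partial^iv^\alpha z^i/i!$ is then nilpotent, and so are its coefficients. The quotient is generated by finitely many nilpotent elements, so it is finite-dimensional.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:examples} (1)]
Fix $d$ and $N$ such that $S$ is injective on
$$G=\bigoplus_{n\geq0}Q(N+nk,d+na).$$
This is a graded module over $\CC[S_0,S_1,\dots]$. We will show that it is finitely generated. Then $G/\sum_jS_jG$ vanishes in large degree. By lemma \ref{lem:union}, its graded pieces are dual to the spaces of $\Omega$-free planar states. For a given $\delta$, finitely many such modules $G$ cover all large charges at flux $\lfloor N/\nu+\delta\rfloor$, so the cluster condition follows.

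Let $\varphi$ be a planar state of charge $N+k$ and flux $d+a$. By \eqref{eq:exchange},
\begin{equation}\label{eq:planarfusion}
\varphi\big(\Omega(u)e^1(z_1)\cdots\vac\big)=\prod_j(z_j-u)^{aq_j}\;\varphi\big(S(u)e^1(z_1)\cdots\vac\big).
\end{equation}
The field $\Omega$ is a polynomial of total charge $k$ in the electrons and their derivatives. So the left side has degree at most $k(d+a)$ in $u$. Hence $S_j=0$ on $Q(N,d)$ for $j>t:=k(d+a)-aN$. The same $t$ works in every degree of $G$. If $t<0$, then $G=0$. Otherwise $G$ is a graded module over $\CC[S_0,\dots,S_t]$.

By lemma \ref{lem:union}, the degree zero part of $G[S_0^{-1}]$ is the charge $N$ part of $V/H_dV$. On it the $S_j/S_0$ act as the coefficients of $\Gamma_-(u)$. They raise the weight, and they generate the same ideal as the $J_{-m}$, $m>0$. Lemma \ref{lem:finite} and the graded Nakayama lemma show that this module is finitely generated over $\CC[S_1/S_0,\dots,S_t/S_0]$.

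Translation of the plane by $y\in\CC$ preserves the spaces of planar states. By \eqref{eq:planarfusion} it conjugates $S(0)$ into $S(y)=\sum_jS_jy^j$. The same finiteness thus holds after inverting any $S(y)$. The open sets $S(y)\neq0$ cover $\mathbb P^t$, so $G$ defines a coherent sheaf $\widetilde G$ on $\mathbb P^t$.

Since $S_0$ is injective, $G$ embeds in $\bigoplus_{n\geq0}H^0(\mathbb P^t,\widetilde G(n))$. This module is finitely generated by Serre's theorem, and hence so is $G$.
\end{proof}

\subsection{Non-abelian multilayer states}

\paragraph{One block.} In $L_\ell(\mathfrak{sl}_{n+1})$ let $X_1,\dots,X_n$ be the currents of the matrix units in the last column, and let $\alpha_1,\dots,\alpha_n$ be their coroots. The $X_i$ commute and generate a subalgebra $W^0$. Any product of $\ell+1$ of the fields $X_i(z)$ vanishes. Let $S^0$ be the shift operator attached to $\sum\alpha_i$. It raises the mode index $j$ of each $X_i$ by $n+1$.

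Write $y_{jn+i}=(X_i)_{[j]}$ for $j\geq0$, and call $jn+i$ the position of this mode. A monomial in the $y_t$ is \emph{admissible} if any $n+1$ consecutive positions carry at most $\ell$ of its factors. Primc proved that the admissible monomials form a basis of $W^0$, and that $L_\ell(\mathfrak{sl}_{n+1})=\bigcup_m(S^0)^{-m}W^0$ \cite{Pr1,Pr2}. We write $Q^0(N,d)$ for the charge $N$ part of $W^0/H_dW^0$.

\begin{lemma}\label{lem:pauli}
The relations of $W^0$ are generated by the vanishing of the products of $\ell+1$ fields. The admissible monomials of degree $N$ with all positions at most $n(d+1)$ form a basis of $Q^0(N,d)$. For $N>0$, the map $S^0:Q^0(N,d)\to Q^0(N+n\ell,d+n+1)$ is injective.
\end{lemma}

\begin{proof}
Order the monomials lexicographically, starting from the highest position. Consider a monomial with $\ell+1$ factors, with highest position $t$, and with all its positions in $[t-n,t]$. It occurs in a coefficient of a product of $\ell+1$ fields. The other monomials in this coefficient involve the same layers and have the same sum of positions. Each of them has a position above $t$, or more factors at $t$, since otherwise its sum of positions would be smaller. So they are all lexicographically larger.

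These relations therefore rewrite any monomial as a combination of admissible ones, without lowering its highest position. With Primc's theorem this proves the first two assertions.

The vector $S^0\vac$ spans an extremal weight space. Comparing weights, it is a non-zero multiple of $\prod_{j=0}^{n-1}y_{1+j(n+1)}^\ell\vac$. So $S^0$ shifts all positions by $n(n+1)$ and puts this pattern in front. It sends distinct admissible monomials to distinct admissible monomials. If $N>0$ and $Q^0(N,d)\neq0$, then $d\geq0$, and the new positions are within the allowed range.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:examples} (2)]
\emph{The datum.} Let $\mathfrak L=\bigotimes_rL_{\ell_r}(\mathfrak{sl}_{n_r+1})$. Let $\Lambda_A$ be the lattice with basis $\beta_r$ and Gram matrix $A$, embedded in a non-degenerate lattice if necessary. For a layer $i$ in block $r$, define in $\mathfrak L\otimes V_{\Lambda_A}$
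$$e_i=X_i\otimes e^{\beta_r},\qquad h_i=\alpha_i/\ell_r+\beta_r .$$
For $j$ in block $s$ we have $(h_i,h_j)=\delta_{rs}(1+\delta_{ij})/\ell_r+A_{rs}$. This form is positive definite, because $K$ is.

Call $v\in\mathfrak L$ a vacuum vector if it is killed by the positive Cartan modes. If $v$ has Cartan weight $\sum\mu_i\alpha_i$, put $\hat v=v\otimes e^{\sum\mu_i\beta_{r(i)}}$. Let $V$ be spanned by the descendants of the $\hat v$ under the $h_i$. In other words, $V$ is obtained from $\mathfrak L$ by keeping the parafermions and changing the form on the Cartan Heisenberg algebra. It has the same central charge as $\mathfrak L$.

The algebra $V$ is a simple current extension of the product of the parafermion algebras with a positive definite even lattice algebra. Parafermion algebras are $C_2$-cofinite and rational \cite{DW,DR}. So $V$ is $C_2$-cofinite. When the $A_{rr}$ are even, it is purely even and strongly rational \cite{Yam}.

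Let $E$ be spanned by the $e_i$, and put $J=\sum_r(C_r/n_r)\sum_{i\in r}h_i$. Each $e_i$ has charge one, and $\nu=\sum C_r=|K^{-1}|$. Choose an even $a$ for which the $c_r=aC_r/(n_r\ell_r)$ are integers. They are positive. We take $\Omega=\hat v$ for $v=\bigotimes_r(S^0_r)^{c_r}\vac$.

A product of fields $e_i$ applied to $\vac$ is the corresponding product of the $X_i$, times the Jastrow factor of \eqref{eq:multi}, times an exponential in the $\beta_r$. The coefficients of this exponential are polynomials symmetric in each layer. Multiplication by such polynomials is dual to the action of the positive Cartan modes on $W^0$. With lemma \ref{lem:pauli}, this shows that the clustering conditions of $W$ are those of \eqref{eq:multi}.

It also shows that $\hat v\in W$ for every vacuum vector $v\in\bigotimes_rW^0_r$. In particular $\Omega\in W$. By Primc's theorem, every $\hat v$ lies in some $S^{-m}W$. Among the $\hat v$ are the conjugates of the $e_i$, whose products with the $e_i$ give the $h_i$. So $E$ and $V_\Lambda$ generate $V$.

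\emph{The extension property.} Dividing by the Jastrow factor gives
$$Q(N,d)=\bigoplus_{\sum N_r=N}\ \bigotimes_rQ^0_r(N_r,d_r),\qquad d_r=d-\sum_sA_{rs}N_s+A_{rr}.$$
On each summand $S$ acts as $\bigotimes_r(S^0_r)^{c_r}$, up to a non-zero scalar. By lemma \ref{lem:pauli}, it suffices to show that all $N_r$ are positive in every non-zero summand, when $d\leq N/\nu+\delta$ and $N$ is large.

If $N_r>0$, admissibility gives $N_r\leq\ell_rn_r(d_r+1)/(n_r+1)+\ell_r$. This means $(K\vec N)_r\leq d+O(1)$. Multiplying by $N_r$ and summing, we get $\vec N^TK\vec N\leq N^2/\nu+O(N)$. Write $\vec N=(N/\nu)\vec C+\vec v$, so that $\sum v_r=0$. Then $\vec N^TK\vec N=N^2/\nu+\vec v^TK\vec v$, and so $\vec v=O(\sqrt N)$. As all $C_r>0$, all $N_r$ are positive for large $N$. The first part of the theorem now gives the cluster condition.
\end{proof}

\begin{remark}
In this datum, block $r$ sees the bundle $\omega_C^{1+A_{rr}/2}\otimes L$. Other choices of line bundles for the layers, such as the common bundle of \cite{AD}, are obtained by inserting as localized quasi-holes the spectral flows of $V$ by the currents counting particles in each layer.
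\end{remark}

\subsection{Realizing an arbitrary chiral algebra}

\begin{proof}[Proof of theorem \ref{thm:examples} (3)]
Let $V=U\otimes V_{\ZZ\alpha}$ with $(\alpha,\alpha)=2$. Take $J=\alpha/2$ and $\Omega=e^\alpha$, so that $\nu=\frac12$, $k=1$ and $a=2$. Choose $w_0\geq1$ such that $U_{\leq w_0}$ strongly generates $U$, and put
$$E=\bigoplus_{q=1}^{2w_0}U_{\leq q/2}\otimes e^{q\alpha}.$$
The product of two fields of charges $q,q'$ vanishes to order at least $2qq'-(q+q')/2\geq0$. So they commute, and we have a datum.

Let $F^l_q$ be the part of level $l$ of the Fock module generated by $e^{q\alpha}$. We claim that
\begin{equation}\label{eq:dressing}
U_w\otimes F^l_q\subset W\ \text{ if }q\geq2w+l,\qquad\text{and}\qquad U_w\otimes F^l_q\subset(\Omega)\ \text{ if moreover }q>2w .
\end{equation}
For $n\geq l$, the vectors $S_{j_1}\cdots S_{j_n}(u\otimes e^{2w\alpha})$ with $\sum j_i=l$ span $u\otimes F^l_{2w+n}$. So it suffices to show that $e_u:=u\otimes e^{2w\alpha}$ lies in $W$ for $u\in U_w$. This holds for $w\leq w_0$, and we proceed by induction on $w$.

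Let $u=u'_{(-n)}u''$ have weight $w$, where $n\geq1$ and $u',u''$ have smaller weights. A coefficient of $S^{2n-2}e_{u'}(z)e_{u''}$ equals $e_u$ plus terms in $U_{w-l}\otimes F^l_{2w}$ with $l\geq1$. These terms lie in $(\Omega)$ by induction. Hence $e_u\in W$, which proves \eqref{eq:dressing}. When $n=2$ the same computation gives $e_u\in(\Omega)$. So $e_u\in(\Omega)$ for all homogeneous $u\in C_2(U)$.

Now let $\Psi$ be an $\Omega$-free planar state of charge $N$ and flux $d\leq2N+\delta$. By \eqref{eq:dressing}, it involves only the electrons $e_u$, with $u$ in a homogeneous basis of $\bigoplus_{0<w\leq w_0}U_w$. For such electrons, of charges $q_j$ and total charge $2w$,
$$e_{u_1}(z_1)\cdots e_{u_n}(z_n)\vac=\prod_{i<j}(z_i-z_j)^{2q_iq_j}\;u_1(z_1)\cdots u_n(z_n)\vac\otimes\prod_j\Gamma_-(z_j)^{q_j}e^{2w\alpha}.$$
After removing the Jastrow factor, the component in $U_{w-i}\otimes F^l_{2w}$ has degree $l-i$ in the $z_j$. By \eqref{eq:dressing} it lies in $(\Omega)$ if $l\leq i$ and $i>0$.

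Taking $n=2$, we see that the quotient $\Psi^0$ of $\Psi$ by the Jastrow factor has no poles. Taking all $u_j$ equal to $u$, we see that the value of $\Psi^0$ when $n$ such particles meet is computed by $e_{u_{(-1)}^n\vac}$. Since $U/C_2(U)$ is finite-dimensional, there is an $n_0$ such that $u_{(-1)}^{n_0}\vac\in C_2(U)$ for all our basis vectors $u$. So $\Psi^0$ vanishes when $n_0$ particles of the same species meet.

In a variable of charge $q$, the degree of $\Psi^0$ is at most $qd-2q(N-q)$. This is bounded by an integer $B$ independent of $N$. Hence $\Psi^0$ is determined by its values when all variables lie in a fixed set of $B+1$ points. If some species has more than $(n_0-1)(B+1)$ particles, all these values vanish. So $\Psi=0$ for large $N$.
\end{proof}

\end{document}
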